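\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\dv{\operatorname{div}}

\title{Global existence and uniqueness at critical regularity for the axisymmetric Navier--Stokes system with only vertical viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
{\it We consider axisymmetric flows without swirl for the $3$-D Navier--Stokes system with no horizontal viscosity. We prove global existence and uniqueness under the single, scale invariant, assumption $\omega_0/r\in L^1(\R^3)$, and also when $\omega_0,\omega_0/r\in L^p(\R^3)$ with $1<p\le 3/2$. No derivative of the vorticity is needed. We also construct a global solution when the initial vorticity is any finite measure on the meridian half-plane, and we prove uniqueness when its atoms are small.}

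\medskip
\noindent{\bf R\'esum\'e:}
{\it Pour les \'ecoulements axisym\'etriques sans viscosit\'e horizontale, la condition critique $\omega_0/r\in L^1(\R^3)$ suffit \`a assurer l'existence globale et l'unicit\'e. L'existence s'\'etend \`a toutes les mesures finies, et l'unicit\'e \`a celles dont les atomes sont petits.}

\section{Introduction}

Consider a homogeneous incompressible fluid filling $\R^3$, with horizontal viscosity $\nu_h$ and vertical viscosity $\nu_v$. Its velocity $u$ and its pressure $P$ satisfy
$$
{\rm(NS)}\qquad
\partial_tu+u\cdot\nabla u-\nu_h\Delta_hu-\nu_v\partial_z^2u=-\nabla P,\qquad \dv u=0,\qquad u_{|t=0}=u_0 .
$$
When both viscosities are positive, global weak solutions go back to J.~Leray \cite{Le}, and the theory in scale invariant spaces to H.~Fujita and T.~Kato \cite{FK}. The case $\nu_h>0$, $\nu_v=0$ was treated by J.-Y.~Chemin et al.\ \cite{CDGG}, and in a critical space by M.~Paicu \cite{Pa}; there the solutions are local in time, or global for small data.

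This paper concerns the case $\nu_h=0$, $\nu_v=1$, in which only one direction is smoothed:
$$
{\rm(NS_v)}\qquad
\partial_tu+u\cdot\nabla u-\partial_z^2u=-\nabla P,\qquad \dv u=0,\qquad u_{|t=0}=u_0 .
$$

\begin{defi}
A vector field is called \emph{axisymmetric} if it has the form $u=u^r(r,z)e_r+u^z(r,z)e_z$ in cylindrical coordinates. In particular it has no swirl.
\end{defi}

The curl of such a field is $\omega e_\theta$, with $\omega=\partial_zu^r-\partial_ru^z$. On the half-plane $\Pi=\{(r,z):r>0\}$ the vorticity equation takes the two equivalent forms
\begin{equation}\label{vort}
\partial_t\omega+\partial_r(u^r\omega)+\partial_z(u^z\omega)=\partial_z^2\omega,
\qquad
(\partial_t+u\cdot\nabla-\partial_z^2)\frac\omega r=0 .
\end{equation}
The norm $\|\omega/r\|_{L^1(\R^3)}=2\pi\int_\Pi|\omega|\,drdz$ is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$.

With full viscosity, global regularity of axisymmetric flows is due to O.~Ladyzhenskaya \cite{La} and to M.~Ukhovskii and V.~Yudovich \cite{UY}. Th.~Gallay and V.~\v Sver\'ak \cite{GS} proved global well-posedness for $\omega_0\in L^1(\Pi,drdz)$, and for finite measures with small atomic part; see \cite{FS,GS2} for one vortex filament of arbitrary strength.

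For ${\rm(NS_v)}$, H.~Abidi and M.~Paicu \cite{AP} constructed a global solution when $\omega_0$ and $\omega_0/r$ belong to the Lorentz space $L^{3/2,1}(\R^3)$. They proved its uniqueness under the further assumption $\partial_r\omega_0\in L^{3/2,1}$. They also obtained existence, without uniqueness, for data in $L^{6/5}\cap L^{6/5+,1}$. A version in Lebesgue spaces appeared in \cite{AP2}, and the MHD system is considered in \cite{JYZ,AGK}. For planar flows with one direction of viscosity, the uniqueness theorems of \cite{LZZ,DW} require a square integrable vorticity.

Our main result reaches the critical space. In all statements $u_0$ is obtained from $\omega_0$ by the Biot--Savart law, and solutions are distributional (Definition \ref{sol}).

\begin{theo}\label{th1}
{\rm(i)} Let $\omega_0/r\in L^1(\R^3)$. Then ${\rm(NS_v)}$ has a unique global axisymmetric solution such that
$$
\frac\omega r\in C\big([0,\infty);L^1(\R^3)\big),\qquad u\in L^\infty_{loc}\big((0,\infty);L^\infty(\R^3)\big).
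$$
{\rm(ii)} Let $1<p\le\frac32$ and $\omega_0,\ \omega_0/r\in L^p(\R^3)$. Then ${\rm(NS_v)}$ has a unique global axisymmetric solution such that
$$
\omega,\ \frac\omega r\in L^\infty_{loc}\big([0,\infty);L^p(\R^3)\big),\qquad
\partial_z\omega,\ \partial_z\frac\omega r\in L^2_{loc}\big([0,\infty);L^p(\R^3)\big).
$$
\end{theo}

\begin{rem}
Taking $p=3/2$, we see that the solution of \cite[Th\'eor\`eme 1.1]{AP} is unique with no assumption on $\partial_r\omega_0$. Taking $p=6/5$ gives the uniqueness left open in \cite[Th\'eor\`eme 1.2]{AP}. Part (i) covers exactly the $L^1$ data of \cite{GS}.
\end{rem}

We can go further and allow vortex sheets and vortex filaments, of any sign.

\begin{theo}\label{th2}
Let $\omega_0$ be a finite measure on $\Pi$, of total variation $M$. Then ${\rm(NS_v)}$ has a global axisymmetric solution such that, for all $t>0$,
$$
|\omega(t)|(\Pi)\le M,\qquad \|u(t)\|_{L^\infty}\le C(M)\,t^{-1/2}.
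$$
Moreover there are absolute constants $\eps_0,\eps_1>0$ with the following property. If every atom of $|\omega_0|$ has mass at most $\eps_0$, then this solution satisfies
\begin{equation}\label{nonconc}
|\omega(t)|(D)\le\eps_1\quad\text{for all $t\ge0$ and all discs $D$ of some fixed radius,}
\end{equation}
and it is the only axisymmetric solution in $L^\infty_{loc}((0,\infty);L^\infty)$ for which $\sup_t|\omega(t)|(\Pi)<\infty$ and \eqref{nonconc} holds.
\end{theo}

\begin{rem}
The decay estimate applies in particular to the solutions of Theorem \ref{th1}(i). We do not prove uniqueness in the presence of large atoms.
\end{rem}

\begin{rem}
At this regularity $u^z$ may jump across a vertical line, and we do not estimate the difference of two solutions by an energy method. We compare stream functions in a weighted supremum norm, which amounts to an $L^1$ bound for the vorticity of the adjoint linearized system. Each dangerous source term of that system is the product of a density and of the vertical derivative of a function evolving in the \emph{opposite} direction of time. Such products can be estimated without any radial regularity (Lemma \ref{inter}).

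Several tools are borrowed. Working with the measure $drdz$ is the point of view of \cite{GS}. Passing from a linearized estimate to uniqueness by a homotopy and an error formula is a method from hyperbolic conservation laws, see \cite{BB}. The mollified equation is handled as in \cite{CET}. Lemma \ref{hypo} adapts the Gaussian approximation method of \cite{FP,DR}.
\end{rem}

\section{Notation and preliminaries}

We write $A\lesssim B$ for $A\le CB$. Points of $\Pi$ are $X=(r,z)$ and $Y=(r',z')$, we put $d=|X-Y|$, and $D(Y,\lambda)$ is the disc of centre $Y$ and radius $\lambda$. \emph{Integrals with no indicated domain are taken over $\Pi$ with respect to $dX=drdz$}, whereas $\|\cdot\|_p$ is the norm of $L^p(\R^3)$. We write $u=(a,b)$ for $(u^r,u^z)$, $u_h=ae_r$, and $\dv_Xv=\partial_rv^r+\partial_zv^z$. The subscripts $r,z$ denote derivatives. We fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

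We measure the concentration of a measure $\omega$ on $\Pi$ at scale $\lambda$ by
$$
N_\lambda(\omega)=\sup_{Y\in\R^2}\int(1+d/\lambda)^{-1/2}\,d|\omega|(X).
$$
It is nondecreasing in $\lambda$, and $\lambda^{-1/2}N_\lambda$ is nonincreasing. The scaling of the system turns $N_\lambda$ into $N_1$. For a finite measure, $N_\lambda(\omega)$ tends to the mass of the largest atom of $|\omega|$ as $\lambda\to0$. Since $\int d^{-3/2}(r+\Lambda)^{-2}\lesssim\Lambda^{-3/2}$, H\"older's inequality gives, for all $\Lambda>0$,
\begin{equation}\label{N32}
N_\lambda(\omega)\lesssim(\lambda/\Lambda)^{1/2}\big(\|\omega\|_{3/2}+\Lambda\|\omega/r\|_{3/2}\big).
\end{equation}
If $1<p\le3/2$ and $\eps>0$, cutting $(1+r)\omega/r$ at a large height yields
\begin{equation}\label{split}
\omega=\omega'+\omega'',\qquad \int|\omega'|\le\eps,\qquad
\|\omega''\|_{3/2}+\|\omega''/r\|_{3/2}\le C\big(\eps,p,\|\omega\|_p+\|\omega/r\|_p\big).
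\end{equation}

\paragraph{The Biot--Savart law.}
The velocity with vorticity $\omega$ is $K[\omega]=\int K(\cdot,Y)\,d\omega(Y)$. For an axisymmetric scalar $g$ we have likewise $\nabla\Delta^{-1}g=H[g]$. With $\varrho^2=d^2+2rr'(1-\cos\theta)$, the kernels are
$$
K=\frac{r'}{4\pi}\int_{-\pi}^{\pi}\frac{\big((z-z')\cos\theta,\ r'-r\cos\theta\big)}{\varrho^3}\,d\theta,\qquad
H=\frac{r'}{4\pi}\int_{-\pi}^{\pi}\frac{\big(r-r'\cos\theta,\ z-z'\big)}{\varrho^3}\,d\theta .
$$
We call a function $k$ on $\Pi$ a \emph{kernel with pole $Y$} if $d|k|+d^2|\nabla k|\lesssim1$, and if either $k$ is odd in $z-z'$, or $\int_\R|k|\,dz\lesssim1$ for all $r\ne r'$.

\begin{lemma}\label{ker}
The components of $K(\cdot,Y)$, $H(\cdot,Y)$ and $K(Y,\cdot)$ are kernels with pole $Y$. The radial components of $K(\cdot,Y)$ and $H(\cdot,Y)$ vanish for $r=0$, and
\begin{equation}\label{kerb}
|\nabla_X^mK|+|\nabla_X^mH|\lesssim\frac{r'}{r'+d}\,d^{-1-m},\qquad m=0,1,2.
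\end{equation}
\end{lemma}

\begin{proof}
The derivatives of order $m$ of the integrands are $O(\varrho^{-2-m})$, and
$$
\int_{-\pi}^\pi\varrho^{-2-m}d\theta\lesssim d^{-1-m}(d+\sqrt{rr'})^{-1}\lesssim d^{-1-m}(d+r')^{-1}.
$$
This gives \eqref{kerb} and $|\nabla_YK|\lesssim d^{-2}$. The components $K^r$ and $H^z$ are odd in $z-z'$. The numerators of $K^z$ and $H^r$ are bounded by $|r-r'|+\min(r,r')(1-\cos\theta)$. Moreover $\int_\R\varrho^{-3}dz=2(r^2+r'^2-2rr'\cos\theta)^{-1}$. This function of $\theta$ has integral $4\pi/|r^2-r'^2|$ and is at most $(rr'(1-\cos\theta))^{-1}$. Hence $\int_\R(|K^z|+|H^r|)\,dz\lesssim1$. The vanishing for $r=0$ is read off the formulas.
\end{proof}

Let $\Delta_j$, $j\in\mathbb Z$, be radial homogeneous Littlewood--Paley blocks on $\R^3$, and let $\PP$ be the Leray projector. Let $g_\ell$ be the convolution of $g$ with a standard radial mollifier supported in $B(0,\ell)\subset\R^3$. Put $[g]_\lambda=\sup_x\lambda^{-3}\int_{B(x,\lambda)}|g|$, so that $\|\Delta_jg\|_\infty\lesssim[g]_{2^{-j}}$. A circle meets a ball of radius $\lambda$ in an arc of length at most $2\pi\lambda$. Therefore $u=K[\omega]$ satisfies
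\begin{equation}\label{BS1}
\lambda^2[u]_\lambda\lesssim\sup_Y\int_{D(Y,\lambda)}|u|\lesssim\lambda N_\lambda(\omega),\qquad
\|\Delta_ju\|_\infty\lesssim2^j\sup_Y|\omega|(D(Y,2^{-j})).
\end{equation}
We denote by $\omega[u]$ the vorticity of $u$ and by $\psi[u]=\int_0^rb(s,z)\,s\,ds$ its stream function, so that $ru=(-\psi_z,\psi_r)$. If $u=\operatorname{curl}(Ae_\theta)$, then $\psi[u]=rA$. In particular
\begin{equation}\label{psij}
|\psi[\Delta_ju]|\lesssim r\min(r,2^{-j})\|\Delta_ju\|_\infty .
\end{equation}
Let $\Gamma=(4\pi|x|)^{-1}$. By Newton's theorem $\Gamma-\Gamma_\ell$ is supported in $B(0,\ell)$. Also $\|\nabla(\Gamma-\Gamma_\ell)\|_1\lesssim\ell$ and $|\Gamma_\ell|\lesssim\ell^{-1}$. Hence
\begin{equation}\label{BS2}
[u-u_\ell]_\lambda\lesssim\ell\lambda^{-2}N_\lambda(\omega),\qquad
\ell^2|\omega[u_\ell](X)|+r^{-1}|\psi[u_\ell-u_{\ell/2}](X)|\lesssim|\omega|(D(X,\ell)).
\end{equation}

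\begin{defi}\label{sol}
A \emph{solution} on $[0,T]$ is a family $u(t)=K[\omega(t)]$ with $\sup_tN_1(\omega(t))<\infty$, continuous in $t$ with values in $\mathcal D'(\R^3)$, which is locally square integrable and satisfies ${\rm(NS_v)}$ in the sense of distributions in $(0,T)\times\R^3$.
\end{defi}

If moreover $u\in L^2_{loc}((0,T];L^\infty)$, taking the curl shows that $(\partial_t-\partial_z^2)\Delta_ju=-\Delta_j\PP\dv(u\otimes u)$. By \eqref{BS1} we have $u=\sum_j\Delta_ju$. We always understand $\PP\dv F$ as $\sum_j\Delta_j\PP\dv F$.

A field $K[\omega]$ is called \emph{regular} if $\omega e_\theta$ is in the Schwartz class of $\R^3$. It then lies in $H^\infty$, and $|\nabla u|\le C(1+|x|)^{-4}$ because $\omega e_\theta$ has mean zero. Divergence-free axisymmetric data in $H^s$, $s>5/2$, generate a unique global solution of ${\rm(NS_v)}$ in $C([0,\infty);H^s)$; see \cite[Theorem 1.1]{JYZ} with zero magnetic field. Regular fields stay regular, since $\omega e_\theta$ solves a linear transport--diffusion equation whose coefficients are bounded with all their derivatives. We denote this flow by $\Sigma_t$. By the usual $H^s$ energy estimates it is differentiable in $H^\infty$, and its differential $d\Sigma_t$ is given by the linearized system.

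\paragraph{Transport with vertical diffusion.}
Let $v$ be a smooth field on $[0,L]\times\overline\Pi$, bounded with its derivatives, with $v^r=0$ for $r=0$. Put
$$
\cL=\partial_t+v\cdot\nabla-\partial_z^2,\qquad \cL'=\partial_t+v\cdot\nabla+\partial_z^2 .
$$
A \emph{forward density} is a solution $\mu\ge0$ of $\partial_t\mu+\dv_X(v\mu)=\mu_{zz}$. Up to its mass, it is the law of the diffusion $dX_t=v\,dt+\sqrt2\,e_z\,d\mathsf B_t$, where $\mathsf B$ is a real Brownian motion. A \emph{backward density} is a solution $\rho\ge0$ of $\partial_t\rho+\dv_X(v\rho)=-\rho_{zz}$. Time reversal exchanges the two notions, and
\begin{equation}\label{dual}
\frac d{dt}\int\mu f=\int\mu\,\cL'f,\qquad \frac d{dt}\int\rho f=\int\rho\,\cL f .
\end{equation}
A weight $W>0$ is \emph{slow at scale $\lambda$} if $\lambda|\nabla W|+\lambda^2|W_{zz}|\lesssim W$. In that case
\begin{equation}\label{slow}
\frac d{dt}\int W\mu\lesssim\big(\lambda^{-1}\|v\|_\infty+\lambda^{-2}\big)\int W\mu .
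\end{equation}
Powers of $1+d/\lambda$ are comparable to slow weights, and we use them as such.

\begin{lemma}\label{marg}
Let $|v|\le1$, $0<t\le L\le1$ and $0<\kappa<1$. Let $\mu$ be a forward density and let $W$ be slow at scale $1$. Then
\begin{equation}\label{m1}
\int W\mu(t)+t^{1/2}\sup_z\int_0^\infty W\mu(t)\,dr+t^{\kappa/2}\sup_{z'}\int\frac{W\mu(t)}{|z-z'|^{\kappa}}\lesssim\int W\mu(0).
\end{equation}
If $t\ge1/4$ and $k$ is a kernel with pole $Y$, then
\begin{equation}\label{m2}
\Big|\int\chi(d)\,k\,\mu(t)\Big|\lesssim\int(1+d)^{-4}\mu(0).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mu$ is smooth and rapidly decreasing. The first term of \eqref{m1} is bounded by \eqref{slow}. The function $m(t,z)=\int_0^\infty W\mu\,dr$ satisfies $\partial_tm-m_{zz}=\partial_zF_1+F_2$ with $|F_i|\lesssim m$. Duhamel's formula on $[t-ct,t]$ gives
$$
\sup_t\sqrt t\,\|m(t)\|_{L^\infty}\lesssim c^{-1/2}\|m(0)\|_{L^1}+c^{1/2}\sup_t\sqrt t\,\|m(t)\|_{L^\infty}.
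$$
Taking $c$ small bounds the second term. For the third, split the integral at $|z-z'|=\sqrt t$.

Let $m_0$ be the right-hand side of \eqref{m2}. By \eqref{m1}, we have $\int_{|r-r'|\le1}\mu(s,r,z)\,dr\lesssim m_0$ for $s\ge1/8$ and $|z-z'|\le2$. Write $\chi(d)k=\sum_{i\ge0}k_i$ with $k_i=(\chi(2^id)-\chi(2^{i+1}d))k$. By the definition of a kernel, $\sum_i|\int_\R k_i\,dz|\lesssim1$. Thus
$$
\sum_i\Big|\int k_i(r,z)\,\mu(t,r,z')\,drdz\Big|\lesssim m_0 .
$$
It remains to compare the heights $z$ and $z'$. Fix $\ell=2^{-i}$ and $\zeta$ with $|\zeta-z'|\le\ell$, and now put
$$
m(s,z)=\chi(|z-z'|/2)\int_0^\infty\ell\,k_i(r,\zeta)\,\mu(s,r,z)\,dr .
$$
For $s\ge1/8$ we have $\partial_sm-m_{zz}=\partial_zF_1+F_2$, with $|m|+|F_1|+\ell|F_2|\lesssim m_0$. Duhamel's formula on $[t-\tau,t]$, with $\tau=\ell^{4/3}/8$, gives
$$
|m(t,\zeta)-m(t,z')|\lesssim m_0\big(\ell\tau^{-1/2}+\tau^{1/2}+\tau/\ell\big)\lesssim m_0\,\ell^{1/3}.
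$$
We integrate this against $\ell^{-1}d\zeta$ and sum over $i$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{A priori estimates}

By \eqref{vort}, the vorticity of a regular solution is the difference of the forward densities issued from the positive and negative parts of $\omega(0)$. We split $K(Y,\cdot)$ with $\chi(d)$ and apply Lemmas \ref{ker} and \ref{marg}. This shows that
\begin{equation}\label{point}
|u|\le1\ \text{ on }[0,1]\quad\Longrightarrow\quad|u(1,Y)|\lesssim\int\frac{|\omega(0)|}{1+d}.
\end{equation}

\begin{prop}\label{loc}
There is $\eps_*>0$ such that every regular solution with $N_\lambda(\omega_0)\le\eps_*$ satisfies, for $0<t\le\lambda^2$ and $\lambda'\ge\sqrt t$,
$$
\sqrt t\,\|u(t)\|_\infty\le CN_{\sqrt t}(\omega_0)\le1,\qquad N_{\lambda'}(\omega(t))\le CN_{\lambda'}(\omega_0).
$$
\end{prop}

\begin{proof}
Assume that $\sqrt s\|u(s)\|_\infty\le1$ for $s\le t$. The second estimate then follows from \eqref{slow}. Next, \eqref{point} rescaled to $[t/2,t]$ gives $\sqrt t\|u(t)\|_\infty\lesssim N_{\sqrt t}(\omega(t/2))\lesssim N_{\sqrt t}(\omega_0)$. For small $\eps_*$ the resulting bound is below $1/2$, and we conclude by continuity.
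\end{proof}

\begin{prop}\label{glob}
Let $u$ be a regular solution with $\omega_0=\omega_0'+\omega_0''$, where $\int|\omega_0'|\le\eps_*/2$ and $\|\omega_0''\|_{3/2}+\|\omega_0''/r\|_{3/2}\le M$. Then
\begin{equation}\label{unif}
N_1(\omega(t))+\sqrt t\,\|u(t)\|_\infty\le C(M,T),\qquad 0<t\le T .
\end{equation}
\end{prop}

\begin{proof}
Let $\omega'$ and $\omega''$ solve the linear equation \eqref{vort} with these data. Put $\Lambda(t)=1+\int_0^t\|u\|_\infty$. The quantities $\int|\omega'|$ and $\|\omega''/r\|_{3/2}$ do not increase. Since $\cL\omega''=a\,\omega''/r$, we have $\|\omega''\|_{3/2}\le M\Lambda$. By \eqref{N32}, $N_\lambda(\omega(t))\le\eps_*$ for $\lambda=c/\Lambda(t)$, with $c=c(M)>0$.

Define $t_0=0$, $\lambda_i=c/\Lambda(t_i)$ and $t_{i+1}=t_i+\lambda_i^2$. Proposition \ref{loc} gives
$$
\Lambda(t_{i+1})\le\Lambda(t_i)+2\lambda_i=\Lambda(t_i)(1+2\lambda_i^2/c).
$$
Hence $\Lambda(t_i)\le e^{2t_i/c}$, and $t_i\to\infty$. So $N_\lambda(\omega(t))\le\eps_*$ on $[0,T]$ for some $\lambda=\lambda(M,T)$, and Proposition \ref{loc} applies from every starting time in $[0,T]$.
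\end{proof}

The horizontal velocity is smoother than the vertical one. We shall need this fact for rough solutions as well.

\begin{lemma}\label{reg}
Let $u$ be a solution on $[0,T]$ with $|u|\le A$ and $N_1(\omega)\le A$, and let $0<T_0<T$. On $[T_0,T]$, with constants depending only on $A$ and $T_0$, we have
\begin{gather}
|u_h(t,x)-u_h(s,y)|\lesssim(|x-y|+|t-s|^{1/2})^{1/2},\label{r1}\\
\|\partial_z\Delta_j(b^2)\|_\infty+\|\partial_z\Delta_j((b_\ell)^2)\|_\infty\lesssim2^{6j/7}\qquad(j\ge0,\ \ell>0),\label{r2}\\
\|\partial_zu_h(t)\|_{C^{1/8}}\lesssim1.\label{r3}
\end{gather}
\end{lemma}

\begin{proof}
At each of the finitely many steps we move the initial time forward by a fraction of $T_0$. The constant $c$ is small compared with $T_0$. Frequencies below $1$ are smooth in $x$ and Lipschitz in $t$, so let $j\ge0$.

Since the vorticity has no vertical component, $\Delta u_h$ is the vertical derivative of a rotation of $\operatorname{curl}u$. Thus
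\begin{equation}\label{uh}
\|\partial_z^m\Delta_ju_h\|_\infty\lesssim2^{-j}\|\partial_z^{m+1}\Delta_ju\|_\infty .
\end{equation}
Duhamel's formula over a time $\tau=c2^{-j}$ gives $\|\partial_z\Delta_ju\|_\infty\lesssim\tau^{-1/2}+2^j\tau^{1/2}\lesssim2^{j/2}$. So $\|\Delta_ju_h\|_\infty\lesssim2^{-j/2}$, and the equation gives $\|\partial_t\Delta_ju_h\|_\infty\lesssim2^{3j/2}$. This proves \eqref{r1}.

Now fix $(t,x)$ and put $V=u_h(t,x)$. We have $(u-V)\otimes(u-V)=F+b^2e_z\otimes e_z$ with $|F|\lesssim|u_h-V|$, and
$$
(\partial_t+V\cdot\nabla-\partial_z^2)\Delta_ju=-\Delta_j\PP\big(\dv F+\partial_z(b^2)e_z\big).
$$
Put $\lambda=2^{-j}+\sqrt s$. By \eqref{r1}, $|F(t-s,x-sV-y)|\lesssim(|y|+\sqrt s)^{1/2}$. The convolution kernel $\mathcal K$ of $\partial_z^me^{s\partial_z^2}\Delta_j\PP\dv$ satisfies
$$
\int_{\R^3}|\mathcal K(y)|(|y|+\sqrt s)^{1/2}dy\lesssim2^j\lambda^{1/2-m},
$$
as one sees by putting $\partial_z^m$ on the wider of its two factors. We apply Duhamel's formula over a time $\tau=c2^{-4j/5}$, in the frame moving with velocity $V$. For $m=1,2$ we obtain
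\begin{align}
|\partial_z^m\Delta_ju(t,x)|&\lesssim\tau^{-m/2}+\int_0^\tau\Big(2^j\lambda^{1/2-m}+\lambda^{-2}\|\partial_z^{m-1}\Delta_j(b^2)(t-s)\|_\infty\Big)ds\notag\\
&\lesssim2^{2mj/5}+(1+j)\sup_{[t-\tau,t]}\|\partial_z^{m-1}\Delta_j(b^2)\|_\infty .\label{gal}
\end{align}
With $m=1$ this gives $\|\partial_zb_\sigma\|_\infty\lesssim\sigma^{-2/5}$ for $\sigma\le1$. Writing $b^2=(b_\sigma)^2+(b-b_\sigma)(b+b_\sigma)$ and using \eqref{BS2}, we get
$$
\|\partial_z\Delta_j(b^2)\|_\infty\lesssim\sigma^{-2/5}+2^{3j}\sigma .
$$
The same argument applies to $b_\ell$. The choice $\sigma=2^{-15j/7}$ proves \eqref{r2}. Finally \eqref{gal} with $m=2$ and \eqref{uh} give $\|\partial_z\Delta_ju_h\|_\infty\lesssim(1+j)2^{-j/7}$, whence \eqref{r3}.
\end{proof}

Put $E=|a_r|+|a_z|+|a|/r$. Then $|b_z|\le E$ and $|b_r|\le E+|\omega|$.

\begin{lemma}\label{null}
A regular solution satisfies, at each time,
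$$
\int(E^2+|\Delta P|)\lesssim\int|a_z\omega|,\qquad
N_1(E^2+|\Delta P|)\lesssim\|a_z\|_\infty N_1(\omega)+\|u\|_\infty^2 .
$$
\end{lemma}

\begin{proof}
Since $b_r=a_z-\omega$ and $b_z=-a_r-a/r$, we have
$$
a_r^2+a_z^2+\frac{aa_r}r-a_z\omega=\partial_r(ba_z)-\partial_z(ba_r).
$$
We multiply by a weight $\Theta$ and integrate. As $a=O(r)$ near the axis, we get
$$
\int\Theta\Big(a_r^2+a_z^2+\frac{a^2}{2r^2}\Big)=\int\Theta a_z\omega+\int b(a_r\Theta_z-a_z\Theta_r)+\int\frac{a^2}{2r}\Theta_r .
$$
Hence $\int\Theta E^2\lesssim\int\Theta|a_z\omega|+\|u\|^2_\infty\int|\nabla\Theta|^2/\Theta$. We take $\Theta=1$ or $\Theta=(1+d^2)^{-1/4}$. For the pressure, $-\Delta P=a_r^2+b_z^2+a^2/r^2+2a_zb_r=O(E^2+|a_z\omega|)$.
\end{proof}

\begin{cor}\label{exist}
The existence statements of Theorem \ref{th1} hold.
\end{cor}

\begin{proof}
Choose $\omega_0^n\in C_c^\infty(\Pi)$ converging to $\omega_0$ in the norms of the statement, and let $u^n$ be the corresponding regular solutions. Proposition \ref{glob} applies uniformly for large $n$. In case (ii) this follows from \eqref{split}. In case (i) we take $\omega_0''=\omega_0^m$ for a fixed large $m$.

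By \eqref{unif} and \eqref{BS1}, $[u^n\otimes u^n]_1\lesssim t^{-1/2}$ on $(0,T]$. So $\omega^ne_\theta$ is equicontinuous in time with values in $\mathcal D'(\R^3)$. The bound on $N_1$ makes the tails of the Biot--Savart integrals uniformly small, and gives $[u^n-u^n_\ell]_1\lesssim\ell$. Hence a subsequence converges in $C([0,T];L^1_{loc})$ for every $T$. The limit is a solution, and it satisfies \eqref{unif}.

In case (ii), we apply the $L^p$ energy estimate to $\cL(\omega^n/r)=0$ and to $\cL\omega^n=a^n\omega^n/r$, where $a^n$ is bounded in $L^1(0,T;L^\infty)$. Together with the inequality $\|f_z\|_p\lesssim\|\partial_z|f|^{p/2}\|_2\|f\|_p^{1-p/2}$, used in the same way in \cite{AP}, this gives the stated bounds.

In case (i) it remains to prove continuity in $L^1$. Let $\Omega^{n,m}$ solve $\cL\Omega=0$ with drift $u^n$ and datum $\omega_0^m/r$. Then $\|\omega^n/r-\Omega^{n,m}\|_1\le\|(\omega_0^n-\omega_0^m)/r\|_1$. For fixed $m$, the $L^2$ and $L^\infty$ norms of $\Omega^{n,m}$ do not increase, and its first moment is bounded on $[0,T]$ by \eqref{slow}. As $n\to\infty$ we obtain weakly continuous bounded solutions $\Omega^m$ of $\cL\Omega=0$ with drift $u$. They converge to $\omega/r$ in total variation, uniformly in time. In particular $\omega(t)/r\in L^1$.

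Lemmas \ref{reg} and \ref{null}, applied to $u^n$, now show that $u\in L^1(s,T;W^{1,1}_{loc})$ for $s>0$. By \cite[Lemma II.1]{DL}, the commutator $(u\cdot\nabla\Omega^m)_\ell-u\cdot\nabla\Omega^m_\ell$ tends to $0$ in $L^1(s,T;L^1_{loc})$. The local $L^1$ estimate for $\Omega^m_\ell-\Omega^m_{\ell'}$ then shows that $(\Omega^m_\ell)_\ell$ is Cauchy in $C([s,T];L^1_{loc})$. At $t=0$, weak continuity and $\|\Omega^m(t)\|_2\le\|\Omega^m(0)\|_2$ give continuity in $L^2$. With the moment bound we get $\Omega^m\in C([0,T];L^1)$, and the same follows for $\omega/r$.
\end{proof}

\subsection{Uniqueness}

We compare solutions in the norm
$$
\|u\|_*=\sup_\Pi\frac{|\psi[u]|}{w},\qquad w=(1+|X|^2)^{4/5}.
$$
Let $\mathcal D_\ell(\eps)$ be the convex set of regular fields $v$ such that $N_\lambda(\omega[v])\le\eps\min(1,(\lambda/\ell)^{1/2})$ for $0<\lambda\le1$. The proof of the following estimate is postponed to Section \ref{adj}.

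\begin{prop}\label{lin}
There are absolute constants $C,\delta_0>0$ such that the following holds for all sufficiently small $\eps$. If $\ell,T\in(0,1]$, $v\in\mathcal D_\ell(\eps)$ and $g$ is a regular field, then
\begin{equation}\label{l1}
\|d\Sigma_T(v)g\|_*\le C\ell^{-C\sqrt\eps}\|g\|_* .
\end{equation}
If moreover $\ell^2\le T$ and $|\psi[g](X)|\le r\,\nu(D(X,\ell))$ for a positive measure $\nu$, then
\begin{equation}\label{l2}
\|d\Sigma_T(v)g\|_*\le C(\ell^2/T)^{\delta_0}N_1(\nu).
\end{equation}
\end{prop}

A mollified solution satisfies ${\rm(NS_v)}$ with the force $-\PP\dv\cR_\ell$, where $\cR_\ell=(u\otimes u)_\ell-u_\ell\otimes u_\ell$. This force is small enough to absorb the loss in \eqref{l1}.

\begin{lemma}\label{rey}
Let $u$ be a solution on $[0,1]$. Assume either that $u\in L^\infty_{loc}((0,1];L^\infty)$ and $\gamma=1/15$, or that $u\in L^2(0,1;C^\gamma)$ with $0<\gamma<1$. Then, for every $s>0$,
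\begin{equation}\label{H}
\int_s^1\|\PP\dv\cR_\ell\|_*\,dt=O(\ell^\gamma)\qquad(\ell\to0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{psij}, $\|\PP\dv\cR_\ell\|_*\lesssim\sum_jc_j$, where $c_j=2^{-j}\|\Delta_j\dv\cR_\ell\|_\infty\lesssim\|\Delta_j\cR_\ell\|_\infty$. We compare both terms of $\cR_\ell$ with $u\otimes u$ and use \eqref{BS2}. We also have $\|\nabla\cR_\ell\|_\infty\lesssim\|u\|_\infty^2/\ell$. Together these give
$$
c_j\lesssim(1+\|u\|_\infty^2)\min\big(\ell(2^j+2^{2j}),\ 2^{-j}/\ell\big).
$$
In the first case, the frequencies outside $\ell^{-7/15}\le2^j\le\ell^{-2}$ therefore contribute $O(\ell^{1/15})$. By \eqref{r1}, the entries of $\cR_\ell$ with a horizontal index are $O(\ell^{1/2})$. The remaining entry $(b^2)_\ell-(b_\ell)^2$ is differentiated only in $z$. So \eqref{r2} gives $c_j\lesssim\ell^{1/2}+2^{-j/7}$, and the intermediate frequencies contribute $O(\ell^{1/15})$ too. In the second case we use $|\cR_\ell|\lesssim\ell^{2\gamma}\|u\|_{C^\gamma}^2$ for $1\le2^j\le\ell^{-2}$.
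\end{proof}

\begin{prop}\label{uniq}
For each $\gamma>0$ there is $\eps(\gamma)>0$ with the following property. Let $u^1,u^2\in L^2_{loc}((0,1];L^\infty)$ be solutions on $[0,1]$ with the same initial value. Assume that both satisfy \eqref{H} and $\sup_tN_1(\omega(t))\le\eps(\gamma)$. Then $u^1=u^2$.
\end{prop}

\begin{proof}
Let $u$ be either solution, and write $\eps=\eps(\gamma)$. For $\ell\le1\le n$ put $\chi_n=\chi(|X|/n)$. Let $Q_{\ell,n}u$ be the field with stream function $\chi_n\psi[u_\ell]$. It is smooth and compactly supported, hence regular. By \eqref{BS1} and \eqref{psij}, $u_\ell$ is bounded with all its derivatives, uniformly in time, and
\begin{equation}\label{growth}
|\psi[u_\ell]|\le C_\ell(r+r^{3/2})=o(w)\qquad(|X|\to\infty).
\end{equation}
In particular $\|Q_{\ell,n}u-u_\ell\|_*\to0$ as $n\to\infty$.

\emph{Step 1: $Q_{\ell,n}u(t)\in\mathcal D_\ell(C\eps)$.} The required bound for $\chi_n\omega[u_\ell]$ follows from \eqref{BS2}. The remainder $e=\omega[Q_{\ell,n}u]-\chi_n\omega[u_\ell]$ satisfies
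$$
|e|\lesssim\mathbf 1_{|X|\le n}\Big(\frac{|u_\ell|}n+\frac1{n^2}\int_0^n|u_\ell(r',z)|\,dr'\Big).
$$
By \eqref{BS1}, $\int_{D(Y,\lambda)}|u_\ell|\lesssim\eps(\lambda+\lambda^{3/2})$. A dyadic decomposition in $d$ for the first term, and $\int_0^nd^{-1/2}dr\lesssim\sqrt n$ for the second, give $\int d^{-1/2}|e|\lesssim\eps$. Hence $N_\lambda(e)\lesssim\eps\sqrt\lambda$.

\emph{Step 2: the error formula.} Write $Q=Q_{\ell,n}$ and $\mathcal E_n=(\partial_t-\partial_z^2)Qu+\PP\dv(Qu\otimes Qu)$. This is a regular field for almost every $t$, and
$$
\psi[\mathcal E_n]=\psi[\PP\dv(Qu\otimes Qu)]-\chi_n\psi[\PP\dv(u\otimes u)_\ell]+O(C_\ell\,r/n).
$$
For fixed $\ell$, $Qu$ is bounded in $C^1$ and equals $u_\ell$ on $B(0,n/2)$. By \eqref{BS1} and Step 1, both tensors $F$ above satisfy
$$
\|\Delta_jF\|_\infty\le C_\ell(1+\|u\|_\infty^2)\min(2^{j/2},2^{-j}).
$$
Each block converges locally uniformly as $n\to\infty$, and $r/w\to0$ at infinity. By \eqref{psij} and dominated convergence, $\int_s^1\|\mathcal E_n+\PP\dv\cR_\ell\|_*\,dt\to0$.

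Let $0<s\le T/2$ and $T\le1$. The path $t\mapsto Qu(t)$ is absolutely continuous on $[s,T]$ in every Sobolev space, and
$$
\frac d{dt}\Sigma_{T-t}(Qu(t))=d\Sigma_{T-t}(Qu(t))\,\mathcal E_n(t).
$$
Choose $\eps$ so small that the loss in \eqref{l1} on $\mathcal D_\ell(C\eps)$ is at most $\ell^{-\gamma/2}$. Then \eqref{H} gives
\begin{equation}\label{err}
\limsup_{n\to\infty}\|\Sigma_{T-s}(Q_{\ell,n}u(s))-u_\ell(T)\|_*\le C_s\,\ell^{\gamma/2}.
\end{equation}

\emph{Step 3: changing the scale.} Let $\ell^2\le T/2$. We apply \eqref{l2} along the segment from $Q_{\ell,n}u(s)$ to $Q_{\ell/2,n}u(s)$. By \eqref{BS2} we may take $\nu=C|\omega(s)|$. Summing over dyadic scales, we get for $\ell'=2^{-i}\ell$
\begin{equation}\label{tele}
\|\Sigma_{T-s}(Q_{\ell,n}u(s))-\Sigma_{T-s}(Q_{\ell',n}u(s))\|_*\le C(\ell^2/T)^{\delta_0},
\end{equation}
with $C$ independent of $s$, $n$ and $i$.

Finally we apply \eqref{l1} along the segment from $Q_{\ell,n}u^1(s)$ to $Q_{\ell,n}u^2(s)$. We combine this with \eqref{tele}, and with \eqref{err} at scale $\ell'$. The result is
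$$
\limsup_{\ell'=2^{-i}\ell\to0}\|(u^1-u^2)_{\ell'}(T)\|_*\le C(\ell^2/T)^{\delta_0}+C\ell^{-\gamma/2}\|(u^1-u^2)_\ell(s)\|_* .
$$
As $s\to0$, $(u^1-u^2)_\ell(s)$ tends to $0$ locally uniformly, so the last term tends to $0$ by \eqref{growth}. Letting then $\ell\to0$ along dyadic values, we find $u^1(T)=u^2(T)$.
\end{proof}

\begin{proof}[Uniqueness in Theorem \ref{th1}]
In both classes, $\sup_{t\le T}N_\lambda(\omega(t))\to0$ as $\lambda\to0$. In case (i) this holds because the trajectory is compact in $L^1(\Pi)$. In case (ii) it follows from \eqref{N32} and \eqref{split}.

The first hypothesis of Lemma \ref{rey} holds in case (i). In case (ii) we use $\int|f|^p\lesssim\|f\|_p^{p-1}\|f/r\|_p$ for $f=\omega$ and $f=\omega_z$. It shows that $m(t)=\sup_z\|\omega(t,\cdot,z)\|_{L^p(dr)}$ belongs to $L^2(0,T)$. Since $|\omega|(D(Y,\lambda))\lesssim m\lambda^{2-1/p}$, \eqref{BS1} gives $u\in L^2(0,T;C^{1-1/p})$, which is the second hypothesis.

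After rescaling, Proposition \ref{uniq} applies on successive intervals of a fixed length $\lambda^2$.
\end{proof}

\subsection{Propagation of the $L^1$ norm of the adjoint vorticity}\label{adj}

We now prove Proposition \ref{lin}. Put $h=(1+d/(1+r'))^{-1}$. We call a weight $W$ \emph{admissible} if it is slow at scale $1$ and
$$
h\,W(X)\lesssim W(Y)(1+d)^{7/10}\qquad\text{for all }X,Y\in\Pi .
$$
In the next lemma the datum is singular. One may first multiply it by $1-\chi(d/\sigma)$. All bounds are uniform in $\sigma$, and in the applications they pass to the limit $\sigma\to0$ by lower semicontinuity.

\begin{lemma}\label{inter}
Let $|v|\le1$ on $[0,L]$, with $L\le1$. Let $k$ be a component of $K(\cdot,Y)$ or of $H(\cdot,Y)$, and let $\cL f=0$, $f(0)=k$.

{\rm(a)} We have $\|f(t)\|_\infty\lesssim t^{-1/2}$.

{\rm(b)} If $W$ is slow at scale $1$ and $\rho$ is a backward density, then
$$
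\int_0^L\!\!\int W\rho\,|f_z|\lesssim\int Wh\,(1+d)^{-3/2}\rho(L).
$$

{\rm(c)} If $W$ is admissible and $|\dv_Xv|\le Ar^{-1/2}$, then for every function $F\ge0$,
$$
\int_0^L\!\!\int WF\,|f_z|\le C_A\,W(Y)\sup_tN_1(F^2(t))^{1/2}.
$$
If $k$ is a radial component, the same bound holds with $\mathbf 1_{r\ge1}|f|/r$ in place of $|f_z|$.
\end{lemma}

\begin{proof}
For $\ell=2^{-i}\sqrt L$, $i\ge0$, put
$$
I_\ell=[\ell^2/4,\ell^2],\qquad G=h\,(\ell+d)^{-2},\qquad \tilde k=(1-\chi(d/\ell))k,\qquad g=f-\tilde k .
$$
By \eqref{kerb}, $|\nabla\tilde k|+\ell|\tilde k_{zz}|\lesssim G$. So $|\cL g|\lesssim G/\ell$, and $g(0)=\chi(d/\ell)k$. We use the duality \eqref{dual} and Lemma \ref{marg} at scale $\ell$. On $I_\ell$ the datum contributes $O(\ell^{-1}(1+d/\ell)^{-4})$ to $g$, by \eqref{m2}. The source contributes $O(\ell G)$, since $G$ is slow at scale $\ell$. Hence
$$
|g|\lesssim\ell G\quad\text{on }I_\ell ,
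$$
and (a) follows. If $Z$ is slow at scale $\ell$, we deduce that on $I_\ell$
\begin{equation}\label{cacc}
\cL(Zg^2)=g^2\cL Z+2Zg\cL g-4Z_zgg_z-2Zg_z^2\le-Zg_z^2+CZG^2 .
\end{equation}
Note also that $|f_z|\le|g_z|+CG$.

To prove (b), we integrate \eqref{cacc} against $\rho$, with $Z=W/G$. By \eqref{dual} no derivative of $\rho$ appears, and
$$
\int_{I_\ell}\!\int\rho\,\frac WG\,f_z^2\lesssim\ell^2\sup_{I_\ell}\int\rho\,WG .
$$
By the Cauchy--Schwarz inequality, $\int_{I_\ell}\int W\rho|f_z|$ obeys the same bound. Put $W'=Wh(1+d)^{-3/2}$, which is slow at scale $1$. Then $\ell^2WG\le W'\min(1,(\ell/|z-z'|)^{1/2})$. We apply \eqref{m1} backward from time $L$, using its first term if $i=0$ and its third term if $i\ge1$. This gives
$$
\ell^2\sup_{I_\ell}\int\rho\,WG\lesssim2^{-i/2}\int W'\rho(L),
$$
which is summable in $i$.

To prove (c), we integrate \eqref{cacc} against $dX$, with $Z=W^2(1+d)^{1/2}$. The transport term now produces $\int Zg^2\dv_Xv$. Since $ZG^2$ is slow at scale $\ell$, this is at most $C_A\ell^{3/2}\int ZG^2$. Therefore
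$$
\int_{I_\ell}\!\int Zf_z^2\le C_A\,\ell^2\int ZG^2\le C_AW(Y)^2\int\frac{\ell^2(1+d)^{19/10}}{(\ell+d)^4}\le C_AW(Y)^2 .
$$
Also $\int_{I_\ell}\int F^2(1+d)^{-1/2}\le\ell^2\sup_tN_1(F^2)$. We conclude by the Cauchy--Schwarz inequality and summation over $\ell$.

For a radial component we have $|\tilde k|\lesssim rG$. This follows from \eqref{kerb} if $r\ge d/2$, and by integrating $\partial_r\tilde k$ from the axis if $r\le d/2$. So $|f|/r\lesssim G$ for $r\ge1$, and the same computation applies.
\end{proof}

Let $u=\Sigma_t(v)$ be a regular solution. The adjoint of the linearized system is
\begin{equation}\label{adjoint}
\cL'\phi+\sum_{i=1}^3u^i\nabla\phi^i=\nabla\pi,\qquad\dv\phi=0,
\end{equation}
where the drift is $u$. Up to a gradient, the sum equals $-\sum\phi^i\nabla u^i$. So \eqref{adjoint} is well posed backward in time in $H^\infty$, and it preserves axisymmetry. Write $\phi=(\alpha,\beta)$ and $q=\alpha_z-\beta_r$. If $\dot u=d\Sigma_t(v)g$, then
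\begin{equation}\label{pair}
\int_{\R^3}\dot u\cdot\phi\,dx=2\pi\int\psi[\dot u]\,q\quad\text{does not depend on }t .
\end{equation}
The vorticity and the three-dimensional divergence of $\cL'\phi$ are respectively
$$
J=a_r\alpha_z-a_z\alpha_r+b_r\beta_z-b_z\beta_r,\qquad
J'=a_r\alpha_r+a_z\beta_r+b_r\alpha_z+b_z\beta_z+\frac{a\alpha}{r^2}.
$$
A direct computation shows that the vorticity of $u\cdot\nabla\phi$ is $\dv_X(uq)-J$. Thus
\begin{equation}\label{three}
\partial_tq+\dv_X(uq)+q_{zz}=2J,\qquad \cL'\phi=K[J]+H[J'],\qquad \cL u=-H[\Delta P].
\end{equation}
The last two equations hold componentwise on $\Pi$. The product $b_r\beta_r$ occurs in neither $J$ nor $J'$. Since $\beta_r=\alpha_z-q$ and $\alpha_r=-\beta_z-\alpha/r$, we obtain
\begin{equation}\label{J}
|J|+|J'|\lesssim|\omega||\phi_z|+|q||u_z|+E\big(|\phi_z|+|\alpha|/r\big).
\end{equation}

\begin{lemma}\label{step}
Let $W$ be admissible and let $I=[t_0,t_1]$ have length at most $1$. Assume that on $I$
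$$
|u|\le1,\qquad|a|\le A\sqrt r,\qquad N_1(\omega)+N_1(E^2+|\Delta P|)\le\eta .
$$
If $\eta$ is small enough, depending on $A$ and on the admissibility constants, then
$$
\int_I\!\int W(|J|+|J'|)\le C_A\sqrt\eta\int W|q(t_1)| .
$$
\end{lemma}

\begin{proof}
The left-hand side is finite, because $W=O(|X|^{17/10})$ and $\nabla u=O(|X|^{-4})$ at infinity, while $\nabla\phi$ is bounded. Put
$$
\mathcal M=\int W|q(t_1)|+\int_I\!\int W(|J|+|J'|).
$$
It suffices to bound the three terms of \eqref{J}, integrated against $W$, by $C_A\sqrt\eta\,\mathcal M$.

We have $\phi(t_1)=K[q(t_1)]$. By \eqref{three}, the components of $\phi$ are superpositions of solutions $f$ of $\cL'f=0$, issued backward from a component of $K(\cdot,Y)$ or $H(\cdot,Y)$ at a time $t\in I$. The integral of $W(Y)$ against the superposing measure is $O(\mathcal M)$. We use Lemma \ref{inter} with time reversed.

\emph{First term.} The function $|\omega|$ is bounded by the forward density issued from $|\omega(t_0)|$. By Lemma \ref{inter}(b) and admissibility, each $f$ satisfies
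$$
\int_{t_0}^t\!\int W|\omega||f_z|\lesssim W(Y)\int(1+d)^{-4/5}|\omega(t_0)|\le\eta\,W(Y).
$$
Hence $\int_I\int W|\omega||\phi_z|\lesssim\eta\mathcal M$.

\emph{Second term.} Here the roles are exchanged. By \eqref{three}, $|q|$ is bounded by a superposition of backward densities $\rho$, issued from $|q(t_1)|$ and from $2|J(t)|\,dt$. The components of $u$ are superpositions of forward solutions $f$ as in Lemma \ref{inter}, with superposing measures $|\omega(t_0,Y)|\,dY$ and $|\Delta P(s,Y)|\,dYds$. If $f$ starts at time $s$ and $\rho$ at time $t>s$, Lemma \ref{inter}(b) gives
$$
\int_s^t\!\int W\rho|f_z|\lesssim\int W(1+d)^{-1/2}\rho(t).
$$
Integration in $(s,Y)$ yields $C\eta\int W\rho(t)$. Hence $\int_I\int W|q||u_z|\lesssim\eta\mathcal M$.

\emph{Third term.} We have $|\dv_Xu|=|a|/r\le Ar^{-1/2}$. So Lemma \ref{inter}(c) with $F=E$ bounds the contribution of $E|\phi_z|+\mathbf 1_{r\ge1}E|\alpha|/r$ by $C_A\sqrt\eta\,\mathcal M$. Near the axis we use $|\alpha|\le\int_0^r|\beta_z|\,dr'$, which follows from $\dv\phi=0$. It gives
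$$
\int_0^1E\,\frac{|\alpha|}r\,dr\le\int_0^1\widetilde E\,|\beta_z|\,dr,\qquad
\widetilde E(r,z)=\mathbf 1_{r\le1}\int_r^1E(r',z)\frac{dr'}{r'} .
$$
By Hardy's inequality, $N_1(\widetilde E^2)\lesssim\eta$. As $W$ is slow at scale $1$, Lemma \ref{inter}(c) with $F=\widetilde E$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Solve \eqref{adjoint} with $q(T)\in C_c^\infty(\Pi)$ and $\int w|q(T)|\le1$. By \eqref{pair} it suffices to prove
\begin{equation}\label{goal}
\int w|q(0)|\lesssim\ell^{-C\sqrt\eps},\qquad
\sup_Y\int_{D(Y,\ell)}w|q(0)|\lesssim(\ell^2/T)^{\delta_0}\quad\text{if }\ell^2\le T .
\end{equation}
Indeed the first bound gives \eqref{l1}. The second gives \eqref{l2} by Fubini's theorem, since $r\lesssim w(X)(1+|Y|)^{-1/2}$ on $D(Y,\ell)$.

Let $\vartheta\le1/2$ be a constant to be fixed, and let $\eps$ be small depending on $\vartheta$. Put
$$
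t_i=\vartheta^iT,\qquad\eta_i=\eps\min\big(1,(t_i/\ell^2)^{1/4}\big),\qquad
W_{Y,\lambda}=w\,(1+d^2/\lambda^2)^{-1/20},\qquad W_{Y,\infty}=w .
$$
Rescale so that $t_i$ becomes $1$. By Proposition \ref{loc}, $\|u\|_\infty+N_1(\omega)\le C_\vartheta\eta_i\le1$ on $[\vartheta/2,1]$. By Lemmas \ref{reg} and \ref{null}, the hypotheses of Lemma \ref{step} hold on $[\vartheta,1]$ with $A=C_\vartheta$ and $\eta=C_\vartheta\eta_i$. The weight $w$ becomes a multiple of $(t_i^{-1}+|X|^2)^{4/5}$, for which $h\,w(X)\lesssim w(Y)(1+d)^{3/5}$. So the weights $W=W_{Y,\lambda}$ with $\lambda\ge\sqrt{t_i}$ become admissible, with absolute constants.

Return to the original variables, and let $\rho_i$ be the backward density with $\rho_i(t_i)=|q(t_i)|$. For these weights, \eqref{three} and Lemma \ref{step} give
\begin{equation}\label{it1}
\int W\big(|q(t_{i+1})|-\rho_i(t_{i+1})\big)_+\le C_\vartheta\sqrt{\eta_i}\int W|q(t_i)| .
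\end{equation}
With \eqref{slow} it follows that
\begin{equation}\label{it2}
\int W|q(t_{i+1})|\le\exp\Big(\frac{C\sqrt{t_i}}{\min(1,\lambda)}+C_\vartheta\sqrt{\eta_i}\Big)\int W|q(t_i)| .
\end{equation}
Since $\sum_i\sqrt{\eta_i}\le C_\vartheta\sqrt\eps\,(1+|\log\ell|)$, the case $\lambda=\infty$ and Fatou's lemma give the first bound in \eqref{goal}.

Next put $m_i=\sup_Y\int W_{Y,\sqrt{t_i}}|q(t_i)|$. We have
$$
W_{Y,\sqrt{t_{i+1}}}\le W_{Y,\sqrt{t_i}}\,\min\Big(1,\ \vartheta^{1/20}\big(1+(\sqrt{t_i}/|z-z'|)^{1/10}\big)\Big).
$$
We apply \eqref{m1} to $\rho_i$ with $\kappa=1/10$, and \eqref{it1} to the remainder. This yields
$$
m_{i+1}\le\big(C_1\vartheta^{1/20}+C_\vartheta\sqrt\eps\big)\,m_i ,
$$
where $C_1$ does not depend on $\vartheta$. We fix $\vartheta$, and then the upper bound on $\eps$, so that the factor is at most $1/2$.

Let $i$ be the first index with $t_i\le\ell^2$. Then $t_i\ge\vartheta\ell^2$, and $m_i\le2^{-i}\le(\ell^2/T)^{\delta_0}$ with $\delta_0=\log2/|\log\vartheta|$. For the remaining steps we use \eqref{it2} with the fixed value $\lambda=\sqrt{t_i}$. The product of the factors is bounded, and the second bound in \eqref{goal} follows.
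\end{proof}

\section{Existence for less regular data}

This section proves Theorem \ref{th2}. Proposition \ref{glob} does not apply to large singular measures. We replace it by a bound which depends on the mass alone.

\begin{prop}\label{univ}
Every regular solution with $\int|\omega_0|\le M$ satisfies $\sqrt t\,\|u(t)\|_\infty\le C(M)$ for all $t>0$.
\end{prop}

In the rest of the section constants may depend on $M$. Let $\mu\ge|\omega|$ be the forward density issued from $|\omega_0|$. For $\Lambda>0$ put
$$
\Psi(t,\Lambda)=\int\frac{\mu^2}{\mu+\Lambda r}\in[0,M].
$$
This quantity is nonincreasing in $\Lambda$. It is also nonincreasing in $t$, because $\cL(\mu/r)=0$ gives
\begin{equation}\label{diss}
-\partial_t\Psi=\int\frac{2\Lambda^2r^2\mu_z^2}{(\mu+\Lambda r)^3}.
\end{equation}
We shall show that $\Psi$ loses a fixed amount whenever $\|u\|_\infty$ fails to decay. In the next two lemmas, after a rescaling and a translation in time, we assume that
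\begin{equation}\label{norm}
|u|\le1\quad\text{on }[-1,1].
\end{equation}
Lemma \ref{reg} then applies on $[-\frac12,1]$. By interpolation between \eqref{r1} and \eqref{r3}, $a_z$ is H\"older continuous there in $(t,X)$, with exponent $\gamma=1/36$. The first lemma says that, where $a_z\neq0$, the vertical diffusion also spreads the mass radially.

\begin{lemma}\label{hypo}
For $t\in[-\frac14,1]$, for every measurable $F\subset\Pi$ and every small $\eps>0$,
$$
\int_F|a_z|\,\mu(t)\lesssim\eps^{\gamma/4}+\eps^{-4}|F| .
$$
\end{lemma}

\begin{proof}
The statement is linear in $\mu$, so we may assume that $\mu(s)$ is the law of the diffusion $X(s)=(r(s),z(s))$. Let $\sigma\le1/4$ and $t_0=t-\sigma$. Let $\mathsf B$ be the Brownian increment after $t_0$, and put
$$
\Xi=1+\sigma^{-1/2}\sup_{[0,\sigma]}|\mathsf B|,\qquad\kappa=a_z(t_0,X(t_0)).
$$
Let $\bar r$ solve $d\bar r/ds=a(s,\bar r,z(t_0))$ with $\bar r(t_0)=r(t_0)$. On $[t_0,t]$ we have $|z(s)-z(t_0)|\lesssim\Xi\sqrt\sigma$. So $S=\sup|r-\bar r|$ satisfies $S\lesssim\sigma\sqrt S+\Xi\sigma^{3/2}$, whence $S\lesssim\Xi\sigma^{3/2}$. Define
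$$
\widetilde X=(\tilde r,\tilde z)=\Big(\bar r(t)+\sqrt2\,\kappa\int_0^\sigma\mathsf B_s\,ds,\ \ z(t_0)+\sqrt2\,\mathsf B_\sigma\Big).
$$
Expanding $a$ to first order in $z$, and using \eqref{r1} in the variable $r$, we find
$$
|r(t)-\tilde r|\lesssim\Xi^2\sigma^{3/2+\gamma},\qquad|z(t)-\tilde z|\le\sigma,\qquad|a_z(t,X(t))-\kappa|\lesssim\Xi\sigma^\gamma .
$$
Consider the measures $\nu=|a_z|\mu(t)$ and $\tilde\nu=\mathbb E(|\kappa|\delta_{\widetilde X})$ on $\R^2$. The Gaussian vector $(\sigma^{-3/2}\int_0^\sigma\mathsf B,\sigma^{-1/2}\mathsf B_\sigma)$ has a fixed nondegenerate law and is independent of $X(t_0)$. Hence, with norms taken in $L^1(\R^2)$, $\|\partial_r\tilde\nu\|\lesssim\sigma^{-3/2}$ and $\|\partial_z\tilde\nu\|\lesssim\sigma^{-1/2}$.

Let $\varphi^\eps=\eps^{-4}\varphi(r/\eps^3,z/\eps)$ be a smooth approximate identity. Choose $\sigma$ so that $\eps=\sigma^{1/2+\gamma/4}$. The preceding bounds give
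$$
\|\nu*(\varphi^\eps-\varphi^{\eps/2})\|\lesssim\sigma^\gamma+\frac{\sigma^{3/2+\gamma}}{\eps^3}+\frac\sigma\eps+\frac{\eps^3}{\sigma^{3/2}}+\frac\eps{\sigma^{1/2}}\lesssim\sigma^{\gamma/4}\le\eps^{\gamma/4}.
$$
Summing over dyadic scales, $\|\nu-\nu*\varphi^\eps\|\lesssim\eps^{\gamma/4}$. Since $\nu*\varphi^\eps\lesssim\eps^{-4}$, the lemma follows.
\end{proof}

\begin{lemma}\label{event}
There are $\delta,c\in(0,\frac12)$, depending only on $M$, with the following property. If \eqref{norm} holds and $\|u(1)\|_\infty\ge1-\delta$, then there is $R\ge c$ such that
$$
\int_{|r-R|\le2}\mu(1)\ge c,\qquad\text{and}\qquad
\Psi(-1,\Lambda)-\Psi(1,\Lambda)\ge c\quad\text{whenever }\tfrac12\le\Lambda R\le2 .
$$
\end{lemma}

\begin{proof}
By \eqref{point}, $|u(0,r,z)|\le m(z)$, where $m(z)=C\int\mu(-1,Y)(1+|z-z'|)^{-1}dY$. The function $m$ is bounded in $L^2(\R)$, and it varies by a factor at most $2$ on intervals of length $1$.

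Let $\cL\bar u=0$, with $\bar u(0)=(a,b)(0)$. Then $\bar u(1,X)$ is the expectation of $(a,b)(0)$ at a random point whose height differs from $z+\sqrt2\,\mathsf B_1$ by at most $1$. The set $\{m>1/4\}$ has bounded measure. So $z+\sqrt2\,\mathsf B_1$ avoids it with probability at least $4\delta$, for some $\delta=\delta(M)>0$. Consequently $|\bar u(1)|\le1-2\delta$. By \eqref{three}, Lemma \ref{inter}(a) and Lemma \ref{null},
$$
\delta\le\|u(1)-\bar u(1)\|_\infty\lesssim\int_0^1(1-s)^{-1/2}\int|\Delta P(s)|\,dX\,ds\lesssim\sup_{0\le s\le1}\int|a_z|\mu(s).
$$
Thus for some $s\in[0,1]$ the set $\mathcal S=\{|a_z(s)|\ge c_1\}$ has $\mu(s)$-mass at least $c_1$. Here and below the $c_i$ are positive constants depending only on $M$.

Choose $\eta\le1/4$, depending only on $M$, so that $a_z$ oscillates by less than $c_1/2$ on the sets $[s-\eta,s]\times D(Y,4\eta)$. By Lemma \ref{null}, $\int a_z^2\lesssim1$. So an $\eta$-separated subset of $\mathcal S$ has boundedly many points. Hence there is $Y\in\mathcal S$ with $\int_{D(Y,\eta)}\mu(s)\ge c_2$. Let $R$ be its radial coordinate. Since $a_z=0$ on the axis, $R\ge4\eta$. Since the radial speed is at most $1$, the first assertion follows.

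Put $D=D(Y,2\eta)$. By \eqref{dual} with a cut-off function, $\int_D\mu(t)\ge c_2/2$ for $t\in[s-c_3,s]$, with $c_3\le\eta$. For these times $|a_z|\ge c_1/2$ on $D$. Lemma \ref{hypo} then shows that $\{X\in D:\mu(t,X)\ge c_4\}$ has measure at least $c_4$. Its projection on the $r$-axis also has measure at least $c_4$. For half of the values $r$ in this projection we have $\int_\R\mu\,dz\le2M/c_4$. On each such vertical line, $\mu$ passes from $c_4$ to $c_4/2$ within a distance $4M/c_4^2$, and so
$$
\int_\R\mathbf 1_{\mu\le c_4}\,\mu_z^2\,dz\ge c_5 .
$$
On these lines $1/4\le\Lambda r\le3$. By \eqref{diss}, $-\partial_t\Psi\ge c_6$ on $[s-c_3,s]$, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{univ}]
Suppose that the proposition fails. Then there are regular solutions $u^n$ and times $T_n$ with $L_n=\max_{t\le T_n}t\|u^n(t)\|_\infty^2\to\infty$. We rescale and translate at the time where the maximum is reached. Then $u^n$ is defined on $[-L_n,0]$, with $\|u^n(0)\|_\infty=1$ and $|u^n|\le2$ on $[-L_n/2,0]$.

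\emph{Step 1: Lemma \ref{event} applies arbitrarily far in the past.} Let $\tau\ge4$ and $\eps>0$. If $|u^n|\le\eps$ on $[-\tau-\eps^{-2},-\tau]$, then \eqref{m1} at scale $1/\eps$ gives $N_{\sqrt\tau}(\omega^n(-\tau))\lesssim(\eps\sqrt\tau)^{1/2}$. For $\eps=\eps(\tau)$ small, Proposition \ref{loc} would then give $\|u^n(0)\|_\infty\le1/2$. So $\|u^n\|_\infty$ exceeds $\eps$ somewhere in that interval.

Choose $A$ with $1-2/A^2\ge(1-\delta)^2$, and put $\tau'=\tau+(1+A^2)\eps^{-2}$. For large $n$, the maximum of $(t+\tau')^{1/2}\|u^n(t)\|_\infty$ over $[-\tau',-\tau]$ is at least $A$. Let $t$ be a point where it is reached, and let $\lambda=(1-\delta)/\|u^n(t)\|_\infty$. Then $1/4\le\lambda\le\sqrt{\tau'}$, and $|u^n|\le1/\lambda$ on $[t-2\lambda^2,t]\subset[-\tau',-\tau]$. So Lemma \ref{event} applies on this interval, at scale $\lambda$.

We iterate with $\tau_1=4$ and $\tau_{k+1}=\tau_k'$. For each $k$ and all large $n$ we obtain $\lambda_k^n\in[1/4,C_k]$ and $R_k^n\ge c/4$ such that
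\begin{equation}\label{drop}
\Psi^n(-\tau_{k+1},\Lambda)-\Psi^n(-\tau_k,\Lambda)\ge c\qquad\text{whenever }\tfrac12\le\Lambda(\lambda_k^n)^2R_k^n\le2 .
\end{equation}
Moreover, since $|u^n|\le2$, the strip $\{|r-R_k^n|\le C_k\}$ has $\mu^n(0)$-mass at least $c$. The constants $C_k$ do not depend on $n$.

\emph{Step 2: counting.} After a diagonal extraction, $\lambda_k^n$, $R_k^n$ and $R_k^n-R_j^n$ have limits, the last two possibly infinite. Call $j$ and $k$ equivalent if $R_k^n-R_j^n$ stays bounded. The strips of inequivalent indices are disjoint for large $n$, so there are at most $M/c$ classes. One class is therefore infinite; fix an element $j$ of it.

On this class, either all the $R_k^n$ have finite limits, or all the ratios $R_k^n/R_j^n$ tend to $1$. In both cases the numbers
$$
\sigma_k=\lim_{n\to\infty}\frac{R_j^n}{(\lambda_k^n)^2R_k^n}
$$
are positive and bounded above. Along a subsequence of indices $k$, they either decrease to $0$ or have a positive limit. So, along a subsequence, there are nonincreasing numbers $\sigma_k'$ with $2/3\le\sigma_k'/\sigma_k\le3/2$.

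Take $N>M/c$ of these indices and $n$ large. Then \eqref{drop} holds for each of them with $\Lambda_k=\sigma_k'/R_j^n$. Larger indices correspond to earlier times, so the levels $\Lambda_k$ do not decrease as time increases. Since $\Psi^n$ is nonincreasing in both variables, the $N$ drops add up. This gives $Nc\le M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By truncation and mollification in $\Pi$, we find $\omega_0^n\in C_c^\infty(\Pi)$ converging narrowly to $\omega_0$, with $\int|\omega_0^n|\le M$ and $N_\lambda(\omega_0^n)\le N_\lambda(\omega_0)$ for all $\lambda$. The regular solutions satisfy $\int|\omega^n(t)|\le M$ and, by Proposition \ref{univ}, $\sqrt t\|u^n(t)\|_\infty\le C(M)$. The compactness argument in the proof of Corollary \ref{exist} gives a global solution with the same bounds.

Put $\eps_1=\frac12\eps(1/15)$, with the notation of Proposition \ref{uniq}. If the atoms have mass at most $\eps_0$, then $N_\lambda(\omega_0)\le2\eps_0$ for some $\lambda$. For a small absolute constant $\eps_0$, Proposition \ref{loc} gives $N_\lambda(\omega^n(t))\le\eps_1/2$ for $t\le\lambda^2$. The velocities are uniformly bounded for $t\ge\lambda^2/2$. So, by \eqref{m1}, $\sup_z\int_0^\infty|\omega^n(t)|\,dr$ is uniformly bounded for $t\ge\lambda^2$. These two facts give \eqref{nonconc} in the limit.

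Conversely, a solution with bounded mass which satisfies \eqref{nonconc} has $\sup_tN_\lambda(\omega(t))\le2\eps_1$ for small $\lambda$. After rescaling, uniqueness follows from Lemma \ref{rey} and Proposition \ref{uniq}, applied on successive intervals.
\end{proof}

\end{document}
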